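\documentclass[12pt]{amsart}
\usepackage{a4wide,mathtools,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Sym}{Sym}

\title{Graph-indexed sums of Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bostan, F\'eray and Th\'evenin attached to each tree an infinite sum of products of Catalan numbers, and proved that it is a polynomial in $1/\pi$ of degree at most half the number of vertices. We extend their theorem to all finite graphs, with loops, multiple edges and any number of half-edges, and we lower the degree bound to the matching number. We determine exactly when the sum converges. Its coefficients then lie in $\Q(\sqrt2)$, and in $\Q$ for bipartite graphs. We also prove two conjectures of the same authors on trees: their degree bound is attained for every number of vertices (we find all extremal trees and their leading coefficients), and the constant term is always an integer.
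\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $G$ be a finite graph. Loops, multiple edges and half-edges (edges with a single extremity) are allowed, and all of them belong to the edge-set $E(G)$. The object of this paper is the series
\begin{equation}\label{eq:def}
S(G)=S(G)(t)\coloneqq\sum_{(x_e)\in\Z_+^{E(G)}}\ \prod_{v\in V(G)}\Cat_{X_v}t^{X_v},
\qquad X_v\coloneqq\sum_{e\ni v}x_e,
\end{equation}
where $\Cat_n=\frac1{n+1}\binom{2n}n$ and a loop is counted twice in $X_v$. It converges for $|t|<1/4$, and we are especially interested in its value at $t=1/4$. For a single edge, a triangle and a cycle of length four, this value is respectively
\[
\frac{16}\pi-4,\qquad 24-16\sqrt2,\qquad 8-\frac{64}{\pi^2}.
\]
The first two evaluations are taken from \cite{BFT}, and the third is proved in Section~\ref{sec:examples}.

Consider the hypergeometric series
\[
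H_1\coloneqq{}_2F_1\big(-\tfrac12,-\tfrac12;1;16t^2\big),\qquad
H_2\coloneqq{}_2F_1\big(-\tfrac12,\tfrac12;2;16t^2\big),
\]
whose values at $t=1/4$ are $4/\pi$ and $8/(3\pi)$, and the algebras
\[
\cA\coloneqq\Q[t,t^{-1},H_1,H_2],\qquad
\cC\coloneqq\cA\big[(1-4t)^{-1/2},(1+4t)^{-1/2}\big].
\]
The series $H_1$ and $H_2$ are algebraically independent over $\mathbb C(t)$ \cite[Appendix~A]{BFT}. Hence each $f\in\cC$ has a well-defined total degree in $(H_1,H_2)$, denoted by $\deg f$. On $\cA$, this is half of the degree used in \cite{BFT}.

Bostan, F\'eray and Th\'evenin \cite[Theorem~1]{BFT} treated trees $T$ with at most one half-edge. They proved that $S(T)$ lies in $\cA$ if there is no half-edge and in $\cA[\sqrt{1-4t}]$ otherwise, with $\deg S(T)\le\lfloor|V(T)|/2\rfloor$. They also computed the sums of the triangle and of the complete graph on four vertices, and left open the case of general graphs, including trees with two half-edges \cite[Remark~2]{BFT}. We know of no later progress on this question.

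Our main theorem covers all graphs. Let $\nu(G)$ be the \emph{matching number} of $G$, that is, the largest number of pairwise disjoint edges, loops and half-edges excluded. For $A\subseteq V(G)$, let $e(A)$ be the number of elements of $E(G)$ having all their extremities in~$A$.

\begin{theorem}\label{thm:main}
Let $G$ be any finite graph.
\begin{enumerate}
\item[(i)] We have $S(G)\in\cC$ and $\deg S(G)\le\nu(G)$. If $G$ is bipartite and has no half-edge, then $S(G)\in\cA[(1-16t^2)^{-1/2}]$.
\item[(ii)] The value $S(G)(\frac14)$ is finite if and only if $2e(A)<3|A|$ for all nonempty $A\subseteq V(G)$.
\item[(iii)] When finite, $S(G)(\frac14)$ is a polynomial in $1/\pi$ of degree at most $\nu(G)$ with coefficients in $\Q(\sqrt2)$. The coefficients are rational if $G$ is bipartite, with any number of half-edges.
\end{enumerate}
\end{theorem}

The triangle shows that $\sqrt2$ is needed. The degree bound is new for trees as well: $\nu(T)$ never exceeds $\lfloor|V(T)|/2\rfloor$, and it can be much smaller. For stars it equals $1$, which explains the linearity in $1/\pi$ found in \cite{BFT} by a separate argument.

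It is conjectured in \cite[Section~1.1]{BFT} that the degree $\lfloor n/2\rfloor$ is reached by a tree with $n$ vertices for every $n$. The proposed candidates are the path for even $n$ and, for odd $n$, the \emph{long fork}, a path with two leaves attached to one end. We determine all trees reaching this degree.

Let $T$ be a forest with a perfect matching, necessarily unique, made of $m$ edges. Color $T$ properly in black and white. For distinct edges $e,e'$ of the matching, write $e\to e'$ if the black end of $e$ is adjacent to the white end of $e'$. A total order on the matching is \emph{compatible} if $e$ precedes $e'$ whenever $e\to e'$. We let $\omega(T)$ be the proportion of compatible orders among all $m!$ orders, with $\omega(\emptyset)=1$. The arrows form an oriented forest, so $\omega(T)>0$. Moreover $\omega$ is multiplicative over components, and swapping the colors of a component reverses its arrows, so $\omega(T)$ does not depend on the coloring.

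\begin{theorem}\label{thm:top}
Let $T$ be a tree with $n\ge2$ vertices and no half-edge, and let $m=\lfloor n/2\rfloor$.
\begin{enumerate}
\item[(a)] If $T$ has a perfect matching, the part of degree $m$ of $S(T)$ is
\[\omega(T)\Big(\frac{H_1}{4t^2}\Big)^m,\]
and the leading term of $S(T)(\frac14)$ is $\omega(T)\,(16/\pi)^m$.
\item[(b)] If $T$ has two leaves with a common neighbor, and deleting these three vertices gives a forest $T'$ with a perfect matching, the part of degree $m$ of $S(T)$ is
\[-\omega(T')\,\frac{H_2}{2t^2}\Big(\frac{H_1}{4t^2}\Big)^{m-1},\]
and the leading term of $S(T)(\frac14)$ is $-\frac43\,\omega(T')\,(16/\pi)^m$.
\item[(c)] In all other cases, $S(T)$ and $S(T)(\frac14)$ have degree less than $m$.
\end{enumerate}
\end{theorem}

The conjecture follows: the path with $2m$ vertices has leading coefficient $16^m/m!$, and the long fork with $2m+1$ vertices has leading coefficient $-\frac43\,16^m/(m-1)!$. Matchings also give a lower bound: $\deg S(T)$ is at least the number of edges common to all maximum matchings of $T$ (Proposition~\ref{prop:lower}).

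Our last theorem confirms a second conjecture from \cite[Section~1.1]{BFT}, and extends it to trees with a half-edge.

\begin{theorem}\label{thm:integer}
If $T$ is a tree with at most one half-edge, then $S(T)(\frac14)\in\Z+\frac1\pi\Q[\frac1\pi]$.
\end{theorem}

\begin{remark}
We do not determine the degree of every tree. It can be smaller than $\nu(T)$, as for the path with five vertices, whose value is $256/\pi-80$ \cite[Appendix~D]{BFT}. Nor do we prove the conjecture of \cite{BFT} that $S(T)(\frac14)$ is transcendental for every tree with at least two vertices. By Theorem~\ref{thm:integer}, a counterexample would have an integer value.
\end{remark}

\subsection{Motivation: the infinite noodle}
The sums \eqref{eq:def} come from the infinite noodle, a random configuration of non-crossing loops introduced in \cite{CKST}. A meander $M$ of size $N$ determines a forest $G_M$, each tree of which has at most one half-edge. The loop through the origin has shape $M$ with probability $2^{1-4N}N\,S(G_M)(\frac14)$; see \cite{FT} and \cite[Section~2]{BFT}. Theorems~\ref{thm:main} and~\ref{thm:integer} thus give the following.

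\begin{corollary}
This probability is a polynomial in $1/\pi$ of degree at most $\nu(G_M)$, whose constant term is an integer multiple of $2^{1-4N}N$.
\end{corollary}

\subsection{Comparison with earlier methods}
The proof in \cite{BFT} is an induction on decorated trees. It combines the quadratic recurrence of Catalan numbers with the reversal of inequalities between summation indices. These two ideas reappear here as the relations \eqref{eq:relations} between functions of one complex variable. Instead of transforming the graph, we build from these functions an algebra that is stable under contour integration, so that cycles cause no difficulty.

Several tools are classical. Splitting a function into parts holomorphic inside and outside a circle is the Wiener--Hopf method, used in a similar algebraic way by Baxter \cite{Baxter}. The proof of Theorem~\ref{thm:main}(ii) is the power counting in sectors known from Feynman integrals \cite{Hepp}. The rational functions of Section~\ref{sec:degree} are close to those attached to posets in \cite{Greene,BFLR}.

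\subsection{Notation and terminology}
We set $k=4t$ and assume $0<k<1$ unless stated otherwise. For a function $f$ of $z$, we write $f^*(z)\coloneqq f(1/z)$. Let
\[
\sigma(z)\coloneqq\sqrt{1-kz},\qquad c_n\coloneqq\Cat_nt^n,\qquad
C(z)\coloneqq\sum_{n\ge0}c_nz^n=\frac{1-\sigma(z)}{2tz}.
\]
On the annulus $k<|z|<1/k$, we expand $w\coloneqq\sigma\sigma^*=\sum_{a\in\Z}w_az^a$, where $w_{-a}=w_a$. The function
\[
\psi(z)\coloneqq\frac{w_0}2+\sum_{a\ge1}w_az^a
\]
is holomorphic for $|z|<1/k$, and we have
\begin{equation}\label{eq:relations}
\sigma^2=1-kz,\qquad(\sigma^*)^2=1-k/z,\qquad\psi+\psi^*=\sigma\sigma^*.
\end{equation}
We put $q\coloneqq w^2=(1-kz)(1-k/z)$.

For functions of several variables $z_v$, we choose pairwise distinct radii $r_v\in(0,1)$ and assume $k<\min_vr_v$. Then $\langle f\rangle_v\coloneqq\frac1{2\pi i}\oint_{|z_v|=r_v}f\,\frac{dz_v}{z_v}$, and $\langle f\rangle$ denotes the same integral over all variables. Identities obtained in this way for small $k$ extend by analytic continuation.

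\subsection{Outline of the paper}
Section~\ref{sec:examples} gives basic formulas and two examples. The algebra stable under integration is constructed in Section~\ref{sec:algebra}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Sections~\ref{sec:degree} and~\ref{sec:constant} concern trees, and contain the proofs of Theorems~\ref{thm:top} and~\ref{thm:integer}.

\section{Some first examples}\label{sec:examples}

\subsection{Preliminary: a differential equation}
Multiplying the binomial series of $\sigma$ and $\sigma^*$ gives
\begin{equation}\label{eq:w01}
w_0=H_1,\qquad w_1=-\tfrac k2H_2=-2tH_2.
\end{equation}
For a Laurent series $f=\sum f_az^a$, the coefficient of $z^a$ in $z(2qf'-q'f)$ is
\begin{equation}\label{eq:rec}
2a(1+k^2)f_a-k(2a-3)f_{a-1}-k(2a+3)f_{a+1}.
\end{equation}
It vanishes for $f=w$, since $w^2=q$. Therefore
\begin{equation}\label{eq:wa}
w_a\in\Q[k,k^{-1}]\,H_1+\Q[k,k^{-1}]\,H_2\qquad\text{for all }a.
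\end{equation}
For $f=\psi$, the expression \eqref{eq:rec} equals $-kw_0/2$ if $a=\pm1$, equals $-3kw_1$ if $a=0$, and vanishes otherwise. This yields
\begin{equation}\label{eq:ode}
2q\psi'-q'\psi=-\frac k2\Big(1+\frac1{z^2}\Big)H_1+\frac{3k^2}{2z}H_2.
\end{equation}

\subsection{An edge with two half-edges}
Let $G$ be an edge with one half-edge at each end. Write $\sigma=\sum s_iz^i$, so that $s_{n+1}=-2tc_n$. The two vertex indices equal $i-1$ and $j-1$ for exactly $\min(i,j)$ choices of $(x_e)$. Since $2\min(i,j)=i+j-|i-j|$, we get
\[
4t^2S(G)=\sum_{i,j\ge0}s_is_j\min(i,j)=\sigma(1)\sigma'(1)-\psi'(1).
\]
By \eqref{eq:ode} at $z=1$,
\[
S(G)=\frac{H_1-6tH_2}{2t(1-4t)^2}-\frac1{2t}.
\]
Thus denominators $1-4t$ already occur for trees with two half-edges.

\subsection{The cycle with four vertices}
Let $G$ be this cycle. We mark the indices of two opposite vertices by variables $z_1,z_2$, with $r_1<r_2$, and use
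\begin{equation}\label{eq:extract}
2t\,c_X=\langle-z^{X+1}\sigma^*(z)\rangle\qquad(X\ge0).
\end{equation}
Each of the other two vertices contributes $\sum_{x,y\ge0}c_{x+y}z_1^xz_2^y=-\frac{\sigma(z_1)-\sigma(z_2)}{2t(z_1-z_2)}$. Hence
\begin{align*}
(2t)^4S(G)&=\Big\langle\sigma^*(z_1)\sigma^*(z_2)\big(2-kz_1-kz_2-2\sigma(z_1)\sigma(z_2)\big)\sum_{a\ge1}a\Big(\frac{z_1}{z_2}\Big)^a\Big\rangle\\
&=\frac{k^2}2-2\sum_{a\ge1}aw_a^2.
\end{align*}
We may let $k\to1$, because $|w_a|\le2|s_a|=O(a^{-3/2})$ uniformly in $k$. At $k=1$ we have $w_a=\frac4{\pi(1-4a^2)}$. The sum $\sum_{a\ge1}a/(4a^2-1)^2$ telescopes to $1/8$, so $S(G)(\frac14)=8-64/\pi^2$.

\section{An algebra stable under integration}\label{sec:algebra}

\subsection{Splitting monomials}
We give $\sigma,\sigma^*$ \emph{weight} $1$ and \emph{degree} $0$, and we give $\psi,\psi^*$ weight $2$ and degree $1$. The monomials $\sigma^\eps\psi^j$ and $(\sigma^\eps\psi^j)^*$, with $\eps\in\{0,1\}$ and $j\ge0$, are called \emph{pure}.

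\begin{lemma}\label{lem:split}
Modulo the relations \eqref{eq:relations}, a monomial in $\sigma,\sigma^*,\psi,\psi^*$ of weight $n$ and degree $d$ is a $\Q[k,z,z^{-1}]$-linear combination of pure monomials of weight at most $n$ and degree at most $d+1$.
\end{lemma}

\begin{proof}
Substituting $\psi^*=w-\psi$ and reducing squares increases neither weight nor degree. It therefore suffices to treat $\sigma^*\psi^j$ and $w\psi^j$, which we do by induction on $j$.

First,
\[
\sigma^*\psi^j=\sum_{i=0}^j\binom ji\sigma^*w^i(-\psi^*)^{j-i}.
\]
A term with $i$ even is a multiple of the pure monomial $(\sigma\psi^{j-i})^*$. A term with $i$ odd is a multiple of $\sigma(\psi^*)^{j-i}=(\sigma^*\psi^{j-i})^*$, and the induction hypothesis applies to $\sigma^*\psi^{j-i}$.

Second, expanding $(-\psi^*)^{j+1}=(\psi-w)^{j+1}$ gives
\[
(j+1)\,w\psi^j=\psi^{j+1}-(-\psi^*)^{j+1}+\sum_{i=2}^{j+1}\binom{j+1}i(-w)^i\psi^{j+1-i}.
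\]
The first two terms are pure, of weight $2j+2$ and degree $j+1$. In the sum, a term with $i$ even is a multiple of $\psi^{j+1-i}$. A term with $i$ odd is a multiple of $w\psi^{j+1-i}$, with $j+1-i<j$, and the induction hypothesis applies.
\end{proof}

\subsection{Integrating one variable}
For a finite set $V$, let
\[
\Sigma_V\coloneqq\{k,k^{-1},1,-1\}\cup\{z_v,z_v^{-1}:v\in V\}.
\]
Let $\cK_V$ be the $\Q$-algebra generated by $\Sigma_V$ and by the inverses of all differences of two distinct elements of $\Sigma_V\cup\{0\}$. Let $\cR_V$ be the $\cK_V$-algebra of functions generated by
\begin{itemize}
\item $\sqrt{1-k}$, $\sqrt{1+k}$, $\sqrt{1-k^2}$ and all $\sigma(z_v)$, $\sigma^*(z_v)$, of weight $1$ and degree $0$;
\item $H_1$, $H_2$ and all $\psi(z_v)$, $\psi^*(z_v)$, of weight $2$ and degree $1$.
\end{itemize}
An element has weight (resp.\ degree) at most $n$ if it is a $\cK_V$-linear combination of monomials of weight (resp.\ degree) at most $n$. Clearly,
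\begin{equation}\label{eq:weightdeg}
\text{weight at most $n$ implies degree at most $\lfloor n/2\rfloor$.}
\end{equation}

For bipartite graphs we use smaller algebras $\cK_V^\circ$ and $\cR_V^\circ$. They are defined in the same way from $\Sigma^\circ_V\coloneqq\{k,k^{-1}\}\cup\{z_v:v\in V\}$, with the generators $\sqrt{1-k}$ and $\sqrt{1+k}$ omitted. Note that $\cR_\emptyset=\cC$ and $\cR^\circ_\emptyset=\cA[(1-k^2)^{-1/2}]$.

\begin{lemma}\label{lem:taylor}
Let $a\in\{0,k,1,-1\}\cup\{z_v,z_v^{-1}:v\in V\}$. The Taylor coefficients of $\sigma$ and $\psi$ at $a$ belong to $\cR_V$. Those of $\sigma$ have weight at most $1$ and degree $0$. Those of $\psi$ have weight at most $2$ and degree at most $1$. If $a\ne\pm1$, the same holds in $\cR_V^\circ$.
\end{lemma}

\begin{proof}
The coefficients of $\sigma$ are $\sigma(a)\binom{1/2}j\big(\frac{-k}{1-ka}\big)^j$, and $\sigma(a)$ is either $1$ or a generator of weight $1$.

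Let $p_j$ be the coefficient of $(z-a)^j$ in $\psi$. For $a=0$, use \eqref{eq:wa}. For $a=\pm1$ and $a=z_v^{\pm1}$, the element $q(a)$ is invertible, so \eqref{eq:ode} expresses each $p_j$ linearly in terms of $\psi(a),H_1,H_2$. Here $\psi(z_v^{\pm1})$ is a generator, and $\psi(\pm1)=(1\mp k)/2$ by \eqref{eq:relations}.

For $a=k$, we have $q(k)=0$, while $q'(k)=(1-k^2)/k$ is invertible. The coefficient of $(z-k)^j$ on the left of \eqref{eq:ode} is $(2j-1)q'(k)p_j$ plus a linear combination of $p_0,\dots,p_{j-1}$. By induction, each $p_j$ is a $\cK^\circ_\emptyset$-linear combination of $H_1$ and $H_2$.
\end{proof}

\begin{proposition}\label{prop:integrate}
For $v\in V$, the map $f\mapsto\langle f\rangle_v$ sends $\cR_V$ to $\cR_{V\setminus v}$, and $\cR^\circ_V$ to $\cR^\circ_{V\setminus v}$. It does not increase the weight, and it increases the degree by at most $1$.
\end{proposition}

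\begin{proof}
Write $z=z_v$ and $V'=V\setminus v$. Generators that do not depend on $z$ factor out of the integral. By Lemma~\ref{lem:split}, it is enough to show that, for $R\in\cK_V$ and a pure monomial $M$ in $z$, the integral $\langle RM\rangle_v$ lies in $\cR_{V'}$ and has weight and degree at most those of $M$.

The identities $z^{-1}-a=-a(z-a^{-1})/z$ and $z-z^{-1}=(z-1)(z+1)/z$ show that $R$ is a polynomial over $\cK_{V'}$ in $z$ and in the $(z-a)^{-1}$, for $a\in\Sigma_{V'}\cup\{0\}$. The differences between these points are invertible in $\cK_{V'}$. Hence the Laurent coefficients of $R/z$ at each of them lie in $\cK_{V'}$.

Suppose that $M=\sigma^\eps\psi^j$. Then $M$ is holomorphic for $|z|<1/k$, and $\langle RM\rangle_v$ is the sum of the residues of $RM/z$ at those points $a$ that lie inside the contour. This set of points depends only on the radii, and it does not contain $1/k$. Each residue is a finite $\cK_{V'}$-linear combination of Taylor coefficients of $M$ at $a$, and Lemma~\ref{lem:taylor} gives the claim. If $M=(\sigma^\eps\psi^j)^*$, we change $z$ into $1/z$ and argue in the same way on the circle of radius $1/r_v<1/k$.

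If $R\in\cK^\circ_V$, the residues are taken at points among $0$, $k$ and the $z_u$ in the first case, and among $0$, $k$ and the $z_u^{-1}$ in the second. Since $a^{-1}-b^{-1}=(b-a)/(ab)$, all Laurent coefficients involved lie in $\cK^\circ_{V'}$. So the integral lies in $\cR^\circ_{V'}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Structure and degree}\label{ssec:structure}
Let $V=V(G)$. Put $z^e=z_uz_v$ if $e$ joins $u$ and $v$ (with $u=v$ for a loop), and $z^e=z_v$ if $e$ is a half-edge at $v$. From $c_X=\langle z^XC^*(z)\rangle$ and the geometric series, we get
\begin{equation}\label{eq:integral}
S(G)=\Big\langle\prod_{v\in V}C^*(z_v)\prod_{e\in E(G)}\frac1{1-z^e}\Big\rangle.
\end{equation}
The edge factors lie in $\cK_V$, and each vertex factor has weight at most $1$. Proposition~\ref{prop:integrate} gives $S(G)\in\cR_\emptyset=\cC$.

To bound the degree, we choose the order of integration. By the Tutte--Berge formula \cite[Chapter~3]{LP}, there is a set $U\subseteq V$ such that
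\[
\nu(G)=|U|+\sum_Y\big\lfloor|Y|/2\big\rfloor,
\]
where $Y$ runs over the vertex-sets of the components of $G-U$. Write the integrand of \eqref{eq:integral} as $f_U\prod_Yf_Y$, where $f_Y$ collects the factors of the vertices of $Y$ and of the edges meeting $Y$. Then $f_U\in\cR_U$ has degree $0$, and $f_Y\in\cR_{U\cup Y}$ has weight at most $|Y|$.

Integrating $f_Y$ over the variables of $Y$ gives an element of $\cR_U$ of weight at most $|Y|$. By \eqref{eq:weightdeg}, its degree is at most $\lfloor|Y|/2\rfloor$. We multiply these elements together with $f_U$. The $|U|$ remaining integrations add at most $|U|$ to the degree, so $\deg S(G)\le\nu(G)$.

Now let $G$ be bipartite, with white and black vertices. Introduce a further variable $z_0$. Let $S(G;z_0)$ be the sum \eqref{eq:def} with an extra factor $z_0^{-x_e}$ for each half-edge $e$ at a white vertex, and $z_0^{x_e}$ for each half-edge $e$ at a black vertex. It converges for $k<|z_0|<1/k$. Choose the white radii below $r_0$ and the black radii above $r_0$. Then
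\[
S(G;z_0)=\Big\langle\prod_{u\text{ white}}C^*(z_u)\prod_{v\text{ black}}C(z_v)\prod_{e}\frac1{1-z_{u(e)}/z_{v(e)}}\Big\rangle.
\]
Here $u(e)$ and $v(e)$ are the white and black ends of $e$, a missing end being replaced by the index $0$, and $z_0$ is not integrated. Proposition~\ref{prop:integrate} yields
\begin{equation}\label{eq:bip}
S(G;z_0)\in\cR^\circ_{\{0\}}.
\end{equation}
Without half-edges, $z_0$ does not appear and we get $S(G)\in\cR^\circ_\emptyset$. This proves (i).

\subsection{Convergence}
We have $\Cat_n4^{-n}=\int_0^1\xi^n\,d\mu(\xi)$ for the probability measure $d\mu=\frac2\pi\sqrt{(1-\xi)/\xi}\,d\xi$. By Tonelli's theorem,
\[
S(G)(\tfrac14)=\int_{[0,1]^V}\prod_e\frac1{1-\xi^e}\prod_vd\mu(\xi_v).
\]
The variables $y_v=\mu([\xi_v,1])$ are uniform on $[0,1]$. Writing $\asymp$ for equality up to factors bounded above and below, we have $1-\xi_v\asymp y_v^{2/3}$, and hence $1-\xi^e\asymp\max_{v\in e}y_v^{2/3}$.

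Split the domain according to the order $y_{v_1}<\dots<y_{v_n}$ of the variables, and let $A_i=\{v_1,\dots,v_i\}$. On such a sector, the integrand is comparable to
\[
\prod_{i=1}^ny_{v_i}^{-\frac23(e(A_i)-e(A_{i-1}))}.
\]
Integrating $y_{v_1},y_{v_2},\dots$ in turn, we find a finite result exactly when $i-\frac23e(A_i)>0$ for all $i\ge1$. Every nonempty set is an $A_i$ for some sector, which proves (ii).

\subsection{Evaluation at $t=1/4$}
\begin{lemma}\label{lem:limit}
If $f\in\cC$ has a finite limit as $k\uparrow1$, this limit is a polynomial in $1/\pi$ over $\Q(\sqrt2)$ of degree at most $\deg f$. If $f\in\cR^\circ_\emptyset$, its coefficients are rational.
\end{lemma}

\begin{proof}
Let $\kappa=\sqrt{1-k^2}$ and $\lambda=\log(4/\kappa)$. In terms of the complete elliptic integrals $\mathbf K,\mathbf E$ of modulus $k$, we have \cite[Section~1.1]{BFT}
\[
\pi H_1=4\mathbf E-2\kappa^2\mathbf K,\qquad
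3\pi k^2H_2=4(1+k^2)\mathbf E-4\kappa^2\mathbf K.
\]
Both $\mathbf K$ and $\mathbf E$ have convergent expansions in $\Q[[\kappa^2]]+\lambda\,\Q[[\kappa^2]]$ \cite[\S19.12]{DLMF}. Moreover $k^{\pm1}\in\Q[[\kappa]]$, $(1+k)^{\pm1/2}\in\sqrt2\,\Q[[\kappa]]$ and $\sqrt{1-k}=\kappa/\sqrt{1+k}$. Hence $f$ has a convergent expansion
\[
f=\sum_{j=0}^{\deg f}\ \sum_{i\ge i_0}\gamma_{ij}\,\kappa^i\lambda^j,
\]
in which each $\gamma_{ij}$ is a polynomial in $1/\pi$ of the announced form. A finite limit at $\kappa=0$ forces $\gamma_{ij}=0$ for $i<0$, and for $i=0<j$. The limit is then $\gamma_{00}$.
\end{proof}

Assume that $S(G)(\frac14)$ is finite. By monotone convergence it is the limit of $S(G)$ as $k\uparrow1$, so (i) and Lemma~\ref{lem:limit} give the first assertion of (iii).

Suppose in addition that $G$ is bipartite. For $k\le z_0\le1$, each term of $S(G;z_0)$ is at most the corresponding term of $S(G)(\frac14)$. By dominated convergence,
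\[
S(G;k)=\lim_{z_0\downarrow k}S(G;z_0),\qquad S(G)(\tfrac14)=\lim_{k\uparrow1}S(G;k).
\]
Put $\eta=\sigma^*(z_0)$, so that $z_0=k/(1-\eta^2)$ and $\psi^*(z_0)=\eta\sigma(z_0)-\psi(z_0)$. By \eqref{eq:bip} and Lemma~\ref{lem:taylor} at $a=k$, the function $S(G;z_0)$ is a Laurent series in $\eta$ with coefficients in $\cR^\circ_\emptyset$. Its finite limit $S(G;k)$ is the coefficient of $\eta^0$, and thus lies in $\cR^\circ_\emptyset$. Lemma~\ref{lem:limit} gives $S(G)(\frac14)\in\Q[1/\pi]$. As $\pi$ is transcendental, this polynomial is the one found above. The proof of Theorem~\ref{thm:main} is complete.\qed

\section{The special case of trees: the degree}\label{sec:degree}

\subsection{Symmetrization}
For a function $R$ of $z_1,\dots,z_m$, let $\Sym R$ be its average over the $m!$ permutations of the variables. We write $f\equiv g$ when $f-g$ is an element of $\cC$ of degree less than $m$.

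\begin{lemma}\label{lem:sym}
Assume that $R\cdot\prod_{i<j}(z_i-z_j)$ is a Laurent polynomial over $\Q$. Then $\Sym R$ is a Laurent polynomial, and
\[
\Big\langle R\prod_{i=1}^mw(z_i)\Big\rangle\equiv\Big\langle(\Sym R)\prod_{i=1}^mw(z_i)\Big\rangle.
\]
\end{lemma}

\begin{proof}
The first claim holds because an antisymmetric Laurent polynomial is divisible by $\prod_{i<j}(z_i-z_j)$.

For the second, number the variables so that $r_1<\dots<r_m$. The hypothesis on $R$ is invariant under permutations, so it suffices to study the effect of exchanging $z_i$ and $z_{i+1}$ in $R$. This amounts to exchanging their contours. First move $z_{i+1}$ to an intermediate radius, then $z_i$ to the radius $r_{i+1}$, and finally $z_{i+1}$ to the radius $r_i$. The only pole crossed is $z_i=z_{i+1}$, and it is at most simple. In the residue, $w(z_i)w(z_{i+1})$ becomes the Laurent polynomial $q(z_{i+1})$. The residue therefore has weight at most $2m-4$. By Proposition~\ref{prop:integrate} and \eqref{eq:weightdeg}, its integral has degree at most $m-2$.
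\end{proof}

\subsection{Proof of Theorem~\ref{thm:top}}
Since $S(T)\in\cA$ by \cite[Theorem~1]{BFT} (see also Section~\ref{ssec:recursion}), the statements on $S(T)(\frac14)$ follow from those on $S(T)$ by substitution. If $\nu(T)<m$, we are in case (c) and Theorem~\ref{thm:main} applies. Assume $\nu(T)=m$. We can then color $T$ properly so that the set $B$ of black vertices has size $m$. The set $W$ of white vertices has size $m$ or $m+1$.

\smallskip
\emph{Reduction to matchings.} We attach variables $z_u$ to black vertices only. Summing over the edges at a white vertex $v$ gives $\phi_v=\sum_{X\ge0}c_Xh_X(z_u:u\sim v)$, where $h_X$ is the complete homogeneous symmetric polynomial and $\sim$ denotes adjacency. By partial fractions,
\[
h_X(z_u:u\sim v)=\sum_{u\sim v}z_u^XR_{v,u},\qquad
R_{v,u}\coloneqq\prod_{u'\sim v,\ u'\ne u}\frac1{1-z_{u'}/z_u}.
\]
Also $\sum_{u\sim v}z_u^{-1}R_{v,u}=0$ unless $v$ is a leaf, by Lagrange interpolation. Writing $p(v)$ for the neighbor of a leaf $v$, we obtain
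\[
2t\,\phi_v=\frac{\mathbf 1[v\text{ is a leaf}]}{z_{p(v)}}-\sum_{u\sim v}\frac{\sigma(z_u)}{z_u}R_{v,u}.
\]
By \eqref{eq:extract},
\[
(2t)^nS(T)=\Big\langle\prod_{u\in B}\big(-z_u\sigma^*(z_u)\big)\prod_{v\in W}2t\,\phi_v\Big\rangle.
\]

Expand the product over $W$. In each term, every white vertex selects one neighbor, except that a leaf may select none. After reducing squares, a term has weight at most $2m-1$ unless every black vertex is selected an odd number of times. Terms of weight at most $2m-1$ have an integral $\equiv0$. In the other terms, each black vertex is selected exactly once, because $|W|\le m+1$.

The remaining selections are thus the perfect matching of $T$ if $n$ is even, and the perfect matchings of the trees $T-\ell$, with $\ell$ a leaf, if $n$ is odd. Identify each edge of such a matching with its black end. The corresponding term is $\langle R\prod_uw(z_u)\rangle$, where
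\[
R=R_0\ \text{ ($n$ even)},\qquad R=z_{p(\ell)}^{-1}R_0\ \text{ ($n$ odd)},\qquad
R_0\coloneqq\prod_{u'\to u}\frac1{1-z_{u'}/z_u}.
\]
Two black vertices are joined by at most one arrow, since $T$ has no cycle. Hence Lemma~\ref{lem:sym} applies.

We use two properties of $R_0$, which is homogeneous of degree $0$. First, it stays bounded when one variable tends to $0$ or $\infty$, the others being fixed and generic. Second, order the variables and let the ratio of each one to the next tend to $0$. Then $R_0$ tends to $1$ if the order is compatible, and to $0$ otherwise.

\smallskip
\emph{The even case.} By the first property, the Laurent polynomial $\Sym R$ is constant. By the second, it equals $\omega(T)$. Thus $(2t)^{2m}S(T)\equiv\omega(T)w_0^m$, which proves (a).

\smallskip
\emph{The odd case.} Fix a leaf $\ell$ such that $T-\ell$ has a perfect matching. By the first property, each variable occurs in $\Sym R$ with exponents $0$ and $-1$ only. By homogeneity, $\Sym R=\gamma\sum_uz_u^{-1}$ for a constant $\gamma$. Multiplying by the smallest variable and using the second property, we find $\gamma=N_\ell/m!$, where $N_\ell$ counts the compatible orders that start with $p(\ell)$. By \eqref{eq:w01},
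\[
(2t)^{2m+1}S(T)\equiv\sum_\ell\frac{N_\ell}{(m-1)!}\,w_1w_0^{m-1}=-2t\,H_2H_1^{m-1}\sum_\ell\frac{N_\ell}{(m-1)!}.
\]

Now $N_\ell\ne0$ if and only if no arrow ends at $p(\ell)$. This means that the vertex $\ell'$ matched with $p(\ell)$ is a leaf of $T$, and then $T$ is as in (b). This proves (c). Conversely, let $T$ be as in (b), with leaves $\ell,\ell'$. No matching covers both of them, so only these two leaves contribute. Each satisfies $N_\ell=N_{\ell'}=(m-1)!\,\omega(T')$, which proves (b).\qed

\subsection{A lower bound}
\begin{proposition}\label{prop:lower}
Let $T$ be a tree without half-edge, and let $d$ be the number of edges that belong to all its maximum matchings. Then $d\le\deg S(T)\le\nu(T)$.
\end{proposition}

\begin{proof}
Write $\nu=\nu(T)$. We continue $S(T)$ analytically to $k^2=-s$, with $s>0$, by the formula
\[
S(T)=\int\prod_{uv\in E(T)}\frac1{1+s\xi_u\xi_v}\prod_vd\mu(\xi_v).
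\]
For large $s$, both $H_1$ and $H_2$ have the form $\sqrt s\,\big(f(1/s)+g(1/s)\log s\big)$, with $f,g$ analytic at $0$ \cite[\S15.8(ii)]{DLMF}. Since $S(T)\in\cA$, it follows that $S(T)\asymp s^\gamma(\log s)^j$ for some $\gamma$ and some $j\le\deg S(T)$. A single edge has sum $(H_1-1)/(4t^2)=O(s^{-1/2}\log s)$. Keeping only the factors of a maximum matching therefore gives $\gamma\le-\nu/2$. It remains to show that $S(T)$ is at least a constant times $s^{-\nu/2}(\log s)^d$.

Let $Z$ be the set of vertices missed by some maximum matching, $U$ the set of their neighbors, and $Y$ the set of other vertices. By the Gallai--Edmonds theorem for bipartite graphs \cite[Chapter~3]{LP}, the set $Z$ is independent, and every maximum matching consists of a perfect matching of $Y$ and of $|U|$ edges between $U$ and $Z$. The perfect matching of $Y$ is unique, so $|Y|=2d$ and $\nu=|U|+d$.

Choose integers $0\le j_e\le\log_2s$, indexed by the edges of this matching of $Y$, such that $j_e\ge j_{e'}$ whenever $e\to e'$. There are $\asymp(\log s)^d$ choices. For each of them, impose $\xi_u\le1/s$ on $U$, $\xi_u\in(2^{-j_e-1},2^{-j_e}]$ at the black end of each $e$, and $\xi_v\le2^{j_e}/s$ at its white end. These events are disjoint, and each has measure $\asymp s^{-\nu/2}$. On each of them, $s\xi_u\xi_v\le1$ for all edges $uv$, so the integrand is bounded below. This gives the required estimate.
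\end{proof}

\section{The special case of trees: the constant term}\label{sec:constant}

\subsection{A formal recursion}\label{ssec:recursion}
Let $T$ be a rooted tree without half-edge, and let $T^h$ be obtained by adding a half-edge at the root. Let $F_T(z)$ be the sum $S(T^h)$ with an extra factor $z^x$, where $x$ is the variable of the half-edge. Then $S(T)=F_T(0)$ and $S(T^h)=F_T(1)$. Let $Q=\prod_iF_{T_i}$, where the $T_i$ are the subtrees rooted at the children of the root. We have $[z^x]F_T=\sum_yc_{x+y}[z^y]Q$. In other words, $F_T$ is the part of $CQ^*$ with nonnegative powers of $z$.

Let $\cE$ be the $\cA[z,z^{-1}]$-algebra generated by four symbols $\sigma,\sigma^*,\psi,\psi^*$ subject to \eqref{eq:relations}, with its involution $*$. Let $\cE^+$ be the subalgebra generated by $\sigma$ and $\psi$. By \eqref{eq:wa}, expansion at $z=0$ defines a morphism $\cE^+\to\cA((z))$. An element of $\cE^+$ is \emph{regular} if its expansion has no negative power.

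\begin{lemma}\label{lem:regular}
For each $Q\in\cE^+$, there are regular elements $F,N\in\cE^+$ such that
\begin{equation}\label{eq:WH}
CQ^*=F+z^{-1}N^*.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:split} gives such an identity with $F,N\in\cE^+$. Let $F_-,N_-\in z^{-1}\cA[z^{-1}]$ be the polar parts of their expansions. Replace $F$ by $F-F_-+z^{-1}N_-^*$, and $N$ by $N-N_-+z^{-1}F_-^*$.
\end{proof}

By induction, each $F_T$ is represented by a regular element of $\cE^+$, obtained by repeated use of \eqref{eq:WH}. In particular $S(T)\in\cA$ and $S(T^h)\in\cA[\sqrt{1-4t}]$, as in \cite{BFT}.

Consider the morphism $\cA\to\Q$ given by $t\mapsto\frac14$ and $H_1,H_2\mapsto0$. It sends $f$ to the constant term of $f(\frac14)$ as a polynomial in $1/\pi$. \emph{From now on we apply it to all coefficients}, keeping the same notation. Thus $k=1$, and the expansion of the symbol $\psi$ is $0$ by \eqref{eq:wa}. Since $\sigma=1-zC/2$, we can write
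\[
F_T|_{\psi=0}=a+bC,\qquad a,b\in\Q[z,z^{-1}].
\]
The values $\sigma(1)=\sqrt{1-k}$ and $\psi(1)=(1-k)/2$ vanish at $k=1$. Hence the constant terms of $S(T)(\frac14)$ and $S(T^h)(\frac14)$ are respectively
\begin{equation}\label{eq:constants}
[z^0](a+bC)\qquad\text{and}\qquad a(1)+2b(1).
\end{equation}
We fix a prime $p$ and prove that these two rational numbers are $p$-integral.

\subsection{Two reflections and a lattice}
The field $\F=\Q(z,\sigma,\sigma^*)$, with $\sigma^2=1-z$ and $(\sigma^*)^2=1-1/z$, has degree $4$ over $\Q(z)$. We embed $\cE$ in the polynomial ring $\F[\theta]$ by $\psi=w\theta$ and $\psi^*=w(1-\theta)$, and we set $\theta^*=1-\theta$. The value of $f\in\F[\theta]$ at $\theta=i$ is denoted by $f[i]$. Define two involutive $\Q(z)$-automorphisms by
\[
\alpha:(\sigma,\sigma^*,\theta)\mapsto(\sigma,-\sigma^*,-\theta),\qquad
\beta:(\sigma,\sigma^*,\theta)\mapsto(-\sigma,\sigma^*,2-\theta).
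\]
Then $\alpha$ fixes $\cE^+$ pointwise, $\beta$ fixes $(\cE^+)^*$ pointwise, and $\alpha(f^*)=(\beta f)^*$. The automorphism $(\beta\alpha)^2$ fixes $\F$ and sends $\theta$ to $\theta-4$. We put $\delta\coloneqq\beta C-C=4\sigma/z$.

Let $\rho=|4|_p\le1$. For $r>0$, the formula $|\sum f_iz^i|_r=\max_i|f_i|_p\,r^i$ defines the Gauss absolute value of radius $r$ on $\Q(z)$. An absolute value of $\F$ is called \emph{inner} if it extends the one of radius $\rho$, and \emph{outer} if it extends the one of radius $1/\rho$. Let $\cO\subset\F$ be the ring of elements bounded by $1$ for all inner and outer absolute values. It is stable under $\alpha$, $\beta$ and $*$, the last of which exchanges the two kinds. A Laurent polynomial $\sum f_iz^i$ lies in $\cO$ if and only if $|f_i|_p\le\rho^{|i|}$ for all $i$. A direct computation gives
\begin{equation}\label{eq:norms}
|\sigma|=|\delta|=1\quad\text{(inner)},\qquad|\sigma|=\rho^{-1/2},\ \ |\delta|=\rho^{3/2}\quad\text{(outer)}.
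\end{equation}
Also $C^2=\frac4z(C-1)$ with $4/z\in\cO$. Consequently,
\begin{equation}\label{eq:inO}
C\in\cO,\qquad\delta\delta^*\in8\cO,\qquad2C/\delta=\sigma^{-1}-1\in\cO.
\end{equation}

Finally, let $\partial f\coloneqq\frac12\big(f(\theta+1)-f(\theta)\big)$ and
\[
\cL\coloneqq\{f\in\F[\theta]:(\partial^jf)[i]\in\cO\text{ for all }j\ge0,\ i\in\Z\}.
\]
The shift $\theta\mapsto\theta+1$ equals $1+2\partial$, and $\partial$ is locally nilpotent, so it suffices to test this condition at $i=0$. The rule $\partial(fg)=f(\theta+1)\,\partial g+g\,\partial f$ shows that $\cL$ is a ring. It is stable under $\partial$ and under the substitutions $\theta\mapsto i\pm\theta$ with $i\in\Z$, hence under $\alpha$, $\beta$ and $*$. The values $f[i]$ of an element $f\in\cL$ are all congruent modulo $2\cO$. The set
\[
\cM\coloneqq\{Q\in\cE^+\cap\cL:\beta Q-Q\in\delta\cL\}
\]
contains $1$ and is stable under products.

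\subsection{Proof of Theorem~\ref{thm:integer}}
The following proposition is the induction step.

\begin{proposition}\label{prop:step}
Let $Q\in\cM$, and let $F,N$ be regular elements satisfying \eqref{eq:WH}. Then $F\in\cM$. Moreover, if $F[0]=a+bC$ with $a,b\in\Q[z,z^{-1}]$, the two numbers \eqref{eq:constants} are $p$-integral.
\end{proposition}

\begin{proof}
\emph{Step 1: $F-F[0]\in\cL$.} Applying $\beta-1$ to \eqref{eq:WH} gives
\begin{equation}\label{eq:betaF}
\beta F-F=\delta Q^*\in\delta\cL.
\end{equation}
We apply $\alpha-1$ to this identity. As $\alpha$ fixes $F$ and $\delta$, we get
\[
\alpha\beta F-\beta F=\delta\,(\beta Q-Q)^*\in\delta\delta^*\cL\subseteq8\cL.
\]
Applying $\beta$ and using $F=\alpha F$, we obtain $(\beta\alpha)^2F-F\in8\cL$. After a shift, this reads
\[
F(\theta+4)-F(\theta)=8\,(1+3\partial+4\partial^2+2\partial^3)\,\partial F\in8\cL.
\]
The operator in parentheses has an inverse in $\Z[[\partial]]$, which preserves $\cL$. Thus $\partial F\in\cL$, which means that $F-F[0]\in\cL$.

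\smallskip
\emph{Step 2: bounds on $b$.} Let $g=Q[0]\in\cO$, and write $z^{-1}N[0]^*=\tilde a+\tilde bC^*$ with $\tilde a,\tilde b\in\Q[z,z^{-1}]$. We evaluate \eqref{eq:WH} at $\theta=1$. By Step~1 we have $F[1]-F[0]\in2\cO$, so
\begin{equation}\label{eq:congr}
a+\tilde a+bC+\tilde bC^*\in Cg^*+2\cO.
\end{equation}
Applying $\beta-1$ and $\alpha-1$ gives respectively
\[
b\delta\in\delta g^*+2\cO,\qquad\tilde b\delta^*\in C(\beta g-g)^*+2\cO.
\]
Modulo $2\cO$, the element $\beta g-g$ is congruent to $\beta(Q[2])-Q[0]=(\beta Q-Q)[0]\in\delta\cO$. Hence both $b$ and $\tilde b^*$ belong to $\cO+\frac2\delta\cO$. By \eqref{eq:inO}, the products $bC$ and $\tilde bC^*$ lie in $\cO$, and then \eqref{eq:congr} shows that $a+\tilde a\in\cO$. By \eqref{eq:norms}, we also have
\begin{equation}\label{eq:b}
|b|_\rho\le1,\qquad|b|_{1/\rho}\le\rho^{-1},\qquad|\tilde b|_{1/\rho}\le1.
\end{equation}

\smallskip
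\emph{Step 3: bounds on $a$.} Expand $C=\sum_n\Cat_n(z/4)^n$ in powers of $z$, and $C^*$ in powers of $1/z$. By \eqref{eq:b},
\[
\big|[z^i](bC)\big|_p\le\rho^{-i},\qquad\big|[z^i](\tilde bC^*)\big|_p\le\rho^{i}\qquad(i\in\Z).
\]
Since $F$ is regular, $a+bC$ has no negative power. Thus the coefficients of $a$ satisfy $|a_i|_p\le\rho^{|i|}$ for $i<0$. Since $N$ is regular, $\tilde a+\tilde bC^*$ has only negative powers. Thus $|\tilde a_i|_p\le\rho^i$ for $i\ge0$, and the same bound holds for $a_i$ because $a+\tilde a\in\cO$. It follows that $a\in\cO$, and so $F[0]\in\cO$. With Step~1 and \eqref{eq:betaF}, this proves $F\in\cM$.

These bounds also show that $[z^0](a+bC)$ and $a(1)$ are $p$-integral. So is $b(1)$, since \eqref{eq:b} gives $|b_i|_p\le\min(\rho^{-i},\rho^{i-1})\le1$ for all $i$.
\end{proof}

As $\cM$ contains $1$ and is stable under products, Proposition~\ref{prop:step} applies to $F_T$ for every rooted tree $T$, by induction on its size. The numbers \eqref{eq:constants} are therefore $p$-integral for every prime $p$, so they are integers. This proves Theorem~\ref{thm:integer}.\qed

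\begin{thebibliography}{CKST19}

\bibitem[Bax60]{Baxter}
G.~Baxter, An analytic problem whose solution follows from a simple algebraic identity, \emph{Pacific J. Math.} 10 (1960), 731--742.

\bibitem[BFT25]{BFT}
A.~Bostan, V.~F\'eray and P.~Th\'evenin, Tree-indexed sums of Catalan numbers, arXiv:2507.23557.

\bibitem[BFLR10]{BFLR}
A.~Boussicault, V.~F\'eray, A.~Lascoux and V.~Reiner, Linear extension sums as valuations of cones, arXiv:1008.3278.

\bibitem[CKST19]{CKST}
N.~Curien, G.~Kozma, V.~Sidoravicius and L.~Tournier, Uniqueness of the infinite noodle, \emph{Ann. Inst. Henri Poincar\'e D} 6 (2019), 221--238.

\bibitem[DLMF]{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem[FT22]{FT}
V.~F\'eray and P.~Th\'evenin, Components in meandric systems and the infinite noodle, arXiv:2201.11572.

\bibitem[Gre92]{Greene}
C.~Greene, A rational-function identity related to the Murnaghan--Nakayama formula for the characters of $S_n$, \emph{J. Algebraic Combin.} 1 (1992), 235--255.

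\bibitem[Hep66]{Hepp}
K.~Hepp, Proof of the Bogoliubov--Parasiuk theorem on renormalization, \emph{Comm. Math. Phys.} 2 (1966), 301--326.

\bibitem[LP86]{LP}
L.~Lov\'asz and M.~D.~Plummer, \emph{Matching Theory}, North-Holland, 1986.

\end{thebibliography}

\end{document}
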